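# Phase-space volume governs the landing of bouncing dice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability that a non-cubic die lands on a given face is often modelled by a Boltzmann factor with a fitted or self-consistent temperature. Here we derive landing laws from the equations of motion of a three-dimensional bouncing die. The role of the Boltzmann factor is taken by the phase-space volume trapped below the barrier of each face. We prove three results. First, an exact identity relates this volume to the landing statistics at every coefficient of restitution. Second, for nearly elastic impacts with an arbitrarily small diffuse component, the landing probabilities of any convex polyhedron converge to an explicit formula with no adjustable parameter. Third, a square rod of large aspect ratio $\gamma$ on a frictionless floor is trapped on an end, while still bouncing, with probability asymptotic to an explicit multiple of $\gamma^{-5}$ that does not depend on the restitution. It follows that the Boltzmann laws underestimate rare faces by more than any power of $\gamma$, and that no formula depending on shape alone is correct even to within a constant factor.

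---

A well-shaken cubic die shows each face with probability 1/6, and symmetry is enough to prove it. Once the cube is stretched, the odds depend on the whole sequence of bounces. That sequence is intricate even for a planar barbell [1], and the edge probability of a bouncing coin has mostly been studied by experiment and simulation [2]. Geometric solutions are known when the body does not bounce [3] or has no momentum [4].

For bouncing dice the available formulas are statistical hypotheses. Riemer, Stoyan and Obreschkow fitted a Gibbs distribution and found that its temperature changes with the tossing conditions [5]. Siriroj *et al.* removed the fitted parameter [6]. They weighted each orientation by $\exp(-h/\tau)$, where $h$ is the height of the center of mass, and fixed $\tau$ by the condition $\langle h\rangle=6\tau$. The result agrees well with their aluminum dice. Hernández-Navarro and Piñero obtained a closed formula for a planar coin from a statistical argument at the barrier energy [7]. Recent studies of prisms and weighted dice use fitted corrections or simulations [8,9]. In this work we start from the mechanics and prove the resulting laws. All derivations are in the Supplemental Material.

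The die is a convex polyhedron with inertia tensor $I$, and we set its mass and $g$ equal to 1. Let $z$ be the height of the center of mass. In the body frame, let $n$ be the upward unit vector, $V$ the velocity and $\Omega$ the angular velocity. Put $w=I^{1/2}\Omega$ and $v=(V,w)\in\mathbb R^6$. When the lowest corner $r$ touches the floor, $z=h(n)=-r\cdot n$. The energy is then $H$, and the vertical velocity of the corner is $a\cdot v$, where

$$H=\tfrac12|v|^2+h(n),\qquad a(n)=\big(n,\;I^{-1/2}(r\times n)\big).\tag{1}$$

Between impacts the die obeys the Newton–Euler equations.

An impulse at the corner changes $v$ within a three-dimensional subspace that contains $a$. We write each impact as a loss followed by an elastic rebound. The loss, denoted $D$, multiplies the component of $v$ along $a$ by $e$ and the two orthogonal components in that subspace by $\beta$. Here $0<e,\beta\le1$ and $e\beta<1$. The rebound may be any rule, deterministic or random, that turns incoming states into outgoing ones, keeps $n$ and $|v|$, and preserves the flux measure

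$$d\mu\propto|a\cdot v|\,dn\,d^6v .\tag{2}$$

Reversing the component along $a$, with $\beta=1$, gives Newton's law for a frictionless floor. Reversing all three components gives a rough floor with tangential restitution $\beta$. A *diffuse* rebound draws the outgoing direction of $v$ from the cosine law, as in Maxwell's boundary condition for a gas. Mixtures are allowed. In every case one impact multiplies $\mu$-volume by

$$J=e^2\beta^2<1 .$$

A die with energy below $E$ is confined to one connected component $C$ of $\{n:h(n)<E\}$. With a suitable normalization, the $\mu$-volume of these incoming states is

$$W(C,E)=\int_C\big(E-h(n)\big)^{7/2}\,|a(n)|\,dn .\tag{3}$$

Each stable face $i$ is a local minimum of $h$. Its barrier $E_i$ is the highest level at which its component $C_i$ contains no other stable face. The die is *trapped* on face $i$ once $n\in C_i$ and $H<E_i$. We write $W_i=W(C_i,E_i)$.

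Let $P_i$ be the probability that the die ends up confined to $C_i$. Let $p_i\le P_i$ be the probability that it is trapped there after finitely many impacts, that is, while still bouncing. The two can differ, because impacts may accumulate in finite time and give way to sliding or rolling. We assume only that this later stage creates no energy.

The first result holds for all of these floors. Fix $E_0\ge E_i$, and let $W_0=W(\{h<E_0\},E_0)$. Draw the initial state $\mu$-uniformly from the incoming states whose impact takes the energy from at least $E_0$ to below $E_0$. Let $N$ be the number of further impacts before trapping. Then

$$p_i\,\big\langle J^{N}\big\rangle_i=\frac{W_i}{W_0},\tag{4}$$

where the average is over the throws trapped on face $i$. In particular, by $J^N\le 1$ and Jensen's inequality,

$$\frac{W_i}{W_0}\le p_i\le\frac{W_i}{W_0}\,J^{-\langle N\rangle_i}.\tag{5}$$

Equation (4) is a relative of Jarzynski's equality [10]. Rotskoff and Vanden-Eijnden used the same weighting by phase-space contraction to compute densities of states [11].

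The second result determines the probabilities completely when the losses are small. Suppose that each rebound is diffuse with a fixed probability $\alpha>0$, however small. Let the initial state have any fixed density supported above all the barriers. As $E$ is lowered, the components of $\{h<E\}$ split at finitely many levels. Then, as $e,\beta\to1$ in any manner,

$$P_i\longrightarrow\prod\frac{W(C',E)}{\sum_{C''}W(C'',E)} .\tag{6}$$

The product runs over the splittings on the way to face $i$. At each one, $E$ is the level, $C''$ runs over the pieces, and $C'$ is the piece containing face $i$. The limit does not depend on the throw, on $\alpha$, on the rest of the rebound rule, or on the ratio of normal to tangential loss.

Branching in proportion to phase-space flux is a known principle for separatrix crossing [12], nearly elastic billiards [13] and perturbed Hamiltonian systems [14]. The idea that the barrier energy decides a toss appears in [7]. What Eq. (6) adds is the law for a three-dimensional body under gravity, with its exponent, its inertial weight and a proof.

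For a homogeneous cuboid with half-sides $b_1\le b_2\le b_3$, Eq. (6) takes a simple form. Let $\Sigma_j$ be the solid angle subtended by the two faces perpendicular to axis $j$, and let $P_j$ refer to this pair. With $E_{jk}=(b_j^2+b_k^2)^{1/2}$ and $Z_j(E)=\int_{\Sigma_j}(E-h)_+^{7/2}|a|\,dn$, the limiting probabilities are

$$P_3=\frac{Z_3}{Z_1+Z_2+Z_3}\bigg|_{E_{13}},\qquad P_j=(1-P_3)\,\frac{Z_j}{Z_1+Z_2}\bigg|_{E_{12}}\quad(j=1,2).\tag{7}$$

These are the same solid angles as in [6], but there is no temperature to solve for.

The third result needs neither randomness in the impacts nor small losses. Consider a homogeneous rod with half-sides $(\delta,\delta,1)$, so that $\gamma=1/\delta$, on a frictionless floor with any fixed $e\in(0,1)$. The horizontal velocity is now conserved, and we omit it from $H$. Release the rod with a uniformly random orientation. Independently of the orientation, let $(z,\dot z,w)$ have a fixed continuous density with compact support in $z>1$. Let $f_0$ be the marginal density of $w$ at $w=0$. Then, as $\gamma\to\infty$, the two ends together have

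$$p_{\rm end}=\Big[\tfrac{4}{15}(2\ln2-1)\,f_0+o(1)\Big]\gamma^{-5}.\tag{8}$$

For a planar coin with thickness-to-diameter ratio $\delta$, where $w$ is a scalar, the same argument gives

$$p_{\rm edge}=\Big[\tfrac{2}{\pi}\,f_0+o(1)\Big]\delta^{2}.\tag{9}$$

Neither coefficient depends on $e$. The reason is that, near the upright position, the bounces rearrange the rotational states without changing their volume.

These laws can now be compared with the earlier formulas. For the rod, the self-consistent model of [6] gives $P_{\rm end}\le\gamma\exp(3-\gamma)$ when $\gamma\ge3$. The model of [5], at any fixed value of its parameter, gives at most $\exp(-c\gamma^{2/3})$ for large $\gamma$. By contrast, Eq. (5) with $E_0=2$ gives $P_{\rm end}\ge c\gamma^{-9}$ on every floor in our class. Both Boltzmann laws therefore fail for long dice. For a thin planar coin, Eq. (9) with $f_0>0$ rules out the cubic dependence on thickness that follows from [7].

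No other function of shape can replace them. For one and the same rod and throw, with $f_0>0$, Eq. (8) gives $P_{\rm end}\ge c\gamma^{-5}$ on a frictionless floor. Equation (7) gives a probability of order $\gamma^{-9}$ on a sufficiently elastic, partly diffuse floor. The ratio is unbounded, which turns the dependence on conditions observed in [5] into a theorem.

The results have definite limits. Equation (7) is an exact limiting law, not a better fit to the aluminum dice of [6]. For $\gamma=1.5$ it gives less than 0.03, against a measured 0.076, so those tosses lie outside its regime. Equation (4) holds at all shapes and losses, but we have not evaluated $\langle J^N\rangle_i$ in general. The diffuse rebound is an idealization, used only to prove ergodicity. Equations (8) and (9) are exact for $p$ and are lower bounds for $P$, since we have not bounded the captures that occur after bouncing stops. Within these limits, trapped phase-space volume gives landing statistics that follow from mechanics, including those of faces too rare to measure by tossing.

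## References

[1] J. Nagler and P. Richter, Phys. Rev. E **78**, 036207 (2008).
[2] D. B. Murray and S. W. Teare, Phys. Rev. E **48**, 2547 (1993).
[3] E. H. Yong and L. Mahadevan, Am. J. Phys. **79**, 1195 (2011).
[4] H. Baktash, N. Sharp, Q. Zhou, K. Crane and A. Jacobson, "Putting rigid bodies to rest," ACM Trans. Graph. **44** (2025).
[5] W. Riemer, D. Stoyan and D. Obreschkow, "Cuboidal dice and Gibbs distributions," Metrika **77**, 247 (2014); corrected version, arXiv:1302.3925.
[6] S. Siriroj *et al.*, arXiv:1805.10812 (2018).
[7] L. Hernández-Navarro and J. Piñero, Phys. Rev. E **105**, L022201 (2022).
[8] P. R. Hurst and J. N. Hyde, arXiv:2609.01643 (2026).
[9] N. Kinney *et al.*, arXiv:2611.13149 (2026).
[10] C. Jarzynski, Phys. Rev. Lett. **78**, 2690 (1997).
[11] G. M. Rotskoff and E. Vanden-Eijnden, Phys. Rev. Lett. **122**, 150602 (2019).
[12] A. I. Neishtadt, Chaos **1**, 42 (1991).
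[13] M. Freidlin and W. Hu, "On stochasticity in nearly-elastic systems," arXiv:1203.5468.
[14] M. Freidlin, arXiv:2207.03981 (2022).

## Supplemental Material

### S1. Volume identities and derivation of Eq. (4)

The flight equations are

$$\dot z=V\cdot n,\qquad \dot n=n\times\Omega,\qquad \dot V=V\times\Omega-n,\qquad I\dot\Omega=I\Omega\times\Omega .$$

They preserve $dz\,dn\,d^6v$, and $\frac{d}{dt}(z-h)=a\cdot v$. Thus $\mu$ is the flux of an invariant volume through the floor, and the map from an outgoing state to the next incoming state preserves it. Grazing contacts and contacts at several corners have measure zero.

The loss $D$ multiplies $d^6v$ by $e\beta^2$ and $a\cdot v$ by $e$, which gives the factor $J$. Integrating $|a\cdot v|$ over a half-ball of radius $\sqrt{2(E-h)}$ gives Eq. (3). Each step keeps the distribution absolutely continuous, so the sequence of impacts is defined almost surely.

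For a function $f$ of the incoming state, let $Sf$ be its expected value after a rebound without loss and the following flight. A true step is described by $Tf=(Sf)\circ D$. Let $B(C,E)$ be the set of incoming states with $n\in C$ and $H<E$. In flight $h(n)\le z\le H$, so the lossless step preserves each such set $B$ and its complement. Hence

$$\int_B Sf\,d\mu=\int_B f\,d\mu,\qquad \int f\circ D\,d\mu=J^{-1}\!\int f\,d\mu .\tag{S1}$$

Let $A=B(C_i,E_i)$, a set that the die never leaves. For an incoming state $X$, let $g(X)$ be the expectation of $J^k$, where $k\ge0$ is the number of steps needed to enter $A$ and $J^\infty=0$. Conditioning on one step gives

$$g-J\,Tg=(1-J)\mathbf 1_A .$$

Put $B=\{H<E_0\}\supset A$. The throw in Eq. (4) is uniform on $\Lambda=D^{-1}B\setminus B$, and $\mu(\Lambda)=(J^{-1}-1)W_0$. By (S1), $J\int_{D^{-1}B}Tg\,d\mu=\int_Bg\,d\mu$. Therefore

$$J\int_\Lambda Tg\,d\mu=\int_B(g-J\,Tg)\,d\mu=(1-J)W_i .$$

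The mean of $Tg$ over $\Lambda$ is thus $W_i/W_0$. By definition this mean is $p_i\langle J^N\rangle_i$. ∎

### S2. Derivation of Eq. (6)

Fix a face $i$ and put $\varepsilon=1-J$. Let $F_\varepsilon(X)$ be the probability of entering its trap in finitely many steps. Then $0\le F_\varepsilon\le1$ and $F_\varepsilon=(SF_\varepsilon)\circ D$.

Take any sequence with $\varepsilon\to0$. Along a subsequence, $F_\varepsilon$ converges weak-\* in $L^\infty(\mu)$ to some $F$. We may also assume that the ratios $(1-e^2)/\varepsilon$ and $(1-\beta^2)/\varepsilon$, which lie in $[0,1]$, converge. Then $(H-H\circ D)/\varepsilon$ converges uniformly on bounded sets to a function $\ell$.

*Step 1: $SF=F$.* For $\psi\in L^1(\mu)$,

$$\int F_\varepsilon\,\psi\,d\mu=J^{-1}\!\int (SF_\varepsilon)\,(\psi\circ D^{-1})\,d\mu .$$

Here $\psi\circ D^{-1}\to\psi$ in $L^1$. The operator $S$ is weak-\* continuous, because the lossless step preserves $\mu$. Passing to the limit gives $F=SF$.

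*Step 2: $F$ depends only on the energy and the component.* Let $X'$ follow $X$ by one lossless step. On each set $\{H<E\}$, the integrated mean of $(F(X')-F(X))^2$ equals

$$\int\big[S(F^2)-2F\,SF+F^2\big]\,d\mu=0 .$$

So $F(X')=F(X)$ almost surely. A diffuse rebound has positive probability and forgets the direction of $v$. Hence $F=f(n,H)$ almost everywhere, and $f(n,E)=f(n',E)$ for almost every flight of energy $E$ from $n$ to $n'$.

We now construct enough flights to show that $f$ is locally constant in $n$. Fix $n_0$ and $E_*>h(n_0)$, and choose $t_0>0$ with $t_0^2<E_*-h(n_0)$. Take $(n,E,t)$ near $(n_0,E_*,t_0)$ and $\Omega$ sufficiently small. Let $n_s$ be the orientation after free rotation for a time $s$. Launch the die with

$$\dot z=\frac t2+\frac{h(n_t)-h(n)}{t},$$

and put the remaining energy into horizontal motion in any direction $\phi$.

The gap $z(s)-h(n_s)$ vanishes at $s=0$ and $s=t$. It is the minimum over corners of $z(s)+r\cdot n_s$, and each of these functions has second derivative $-1+O(|\Omega|^2)$. The gap is therefore strictly concave and positive in between, so this is a genuine flight ending at $n_t$.

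The launch velocity $\dot z$ is Lipschitz in the parameters, with $\partial_t\dot z\ge1/4$. Thus $(n,E,t,\Omega,\phi)$ are locally bi-Lipschitz coordinates on outgoing states, and $f(n,E)=f(n_t,E)$ for almost all their values. At $\Omega=0$ the derivative of $n_t$ with respect to $\Omega$ is $t\,n\times(\cdot)$, which has rank two. Hence $f(n,E)=f(n',E)$ for almost all $(n,n',E)$ near $(n_0,n_0,E_*)$. For almost every $E$, the function $f(\cdot,E)$ is therefore almost everywhere constant on each component of $\{h<E\}$.

*Step 3: $F$ is constant between splittings.* Every component of $\{h<E\}$ contains one of the finitely many local minima of $h$. The components therefore form a finite tree. Follow one branch $C(E)$, $E_-<E<E_+$, along which no splitting occurs. Let $f(E)$ be the value of $F$ on this branch, and put

$$B(E)=B(C(E),E),\qquad W(E)=\mu(B(E)),\qquad Y(E)=\int_{B(E)}F\,d\mu .$$

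For a smooth $\chi$ with compact support in $(E_-,E_+)$, let $\varphi=\int\chi(E)\mathbf 1_{B(E)}\,dE$. By (S1),

$$\int F_\varepsilon\,\varphi\,d\mu=\int(SF_\varepsilon)\,\varphi\,d\mu=J\int F_\varepsilon\,(\varphi\circ D)\,d\mu .$$

Equivalently,

$$\int F_\varepsilon\,(\varphi\circ D)\,d\mu=\int F_\varepsilon\,\frac{\varphi\circ D-\varphi}{\varepsilon}\,d\mu .\tag{S2}$$

Choose $E_2<E_+$ above the support of $\chi$. Then $\varphi=\mathbf 1_{C(E_2)}(n)\int_H^\infty\chi$, and $D$ does not change $n$. The quotient in (S2) therefore converges uniformly, with bounded support, to $\mathbf 1_{C(E_2)}\,\chi(H)\,\ell$.

Let $L(E)\,dE$ be the integral of $\ell\,d\mu$ over the part of the branch with energy in $dE$. The limit of (S2) is $\int\chi Y\,dE=\int\chi fL\,dE$, so $Y=fL$ almost everywhere. The same computation with the constant 1 in place of $F_\varepsilon$ gives $W=L$. Also $Y'=fW'$ by Step 2. Consequently

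$$(Y/W)'=\frac{fW'W-fWW'}{W^2}=0 ,$$

and $f=Y/W$ is constant on the branch.

*Step 4: the value of the constant.* Suppose the branch splits at $E_-$ into pieces $C''$, with constants $f_{C''}$. Letting $E\downarrow E_-$ in $f=Y/W$ gives

$$f=\frac{\sum_{C''}f_{C''}\,W(C'',E_-)}{\sum_{C''}W(C'',E_-)} .$$

On the trap of face $i$ we have $F=1$, and on the other traps $F=0$. By induction up the tree, $F$ equals the product in Eq. (6) above all the barriers.

The state at the first impact has a fixed $L^1$ density, and the limit is the same for every subsequence. Hence $p_i$ converges to that product. The products sum to 1, while $p_i\le P_i$ and $\sum_iP_i\le1$. So $P_i$ has the same limit. ∎

### S3. Cuboids

For a cuboid, $h=\sum_j b_j|n_j|$, and its local minima are the six face normals. On the boundary between $\Sigma_j$ and $\Sigma_k$ we have $h\ge E_{jk}$, because $h(n)$ is at least the distance from the center to the surface in the direction $n$. On the quarter circle joining the corresponding normals, the maximum of $h$ is exactly $E_{jk}$.

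It follows that the two faces of type 3 separate from the rest at $E_{13}$, and the other four separate at $E_{12}$. Equation (6) then gives Eq. (7), including when the two levels coincide.

Since $I_1=(b_2^2+b_3^2)/3$, the Cauchy–Schwarz inequality gives $(r\times n)_1^2/I_1\le3(1-n_1^2)$, and similarly for the other axes. Thus $1\le|a|^2\le7$.

*The long rod.* For half-sides $(\delta,\delta,1)$, an end well lies in $|n_1|,|n_2|<\delta$, and there $E_{13}-h\le\delta^2/2$. On the smaller set $|n_1|,|n_2|\le\delta/10$ we have $E_{13}-h\ge\delta^2/5$. Hence $Z_3(E_{13})$ lies between two constant multiples of $\delta^2(\delta^2)^{7/2}=\delta^9$. Both $(Z_1+Z_2)(E_{13})$ and $W_0$, for $E_0=2$, are of order 1. This proves the two statements about $\gamma^{-9}$.

*The case $\gamma=1.5$.* Take half-sides $(1,1,1.5)$, so that $E=E_{13}=\sqrt{3.25}$, and put $\theta_c=\arctan(2/3)$. At an angle $\theta$ from an end normal, $h\ge E\cos(\theta_c-\theta)$. So

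$$Z_3\le4\pi\sqrt7\,(E/2)^{7/2}\,\theta_c^9/72<0.00271 .$$

At an angle $\theta$ from a side normal, $h\le1+E\theta$. On the four disjoint caps $\theta<(E-1)/E$ we have $\sin\theta\ge0.96\,\theta$. So

$$Z_1+Z_2\ge\frac{8\pi\,(0.96)\,(E-1)^{11/2}}{(9/2)(11/2)\,E^2}>0.089 .$$

Therefore $P_3<0.03$.

*The self-consistent model of [6].* With half-width 1, $h=|n_1|+|n_2|+\gamma|n_3|$. Under the uniform measure on the sphere, $|n_3|$ is uniform on $[0,1]$, and $0\le|n_1|+|n_2|\le\sqrt2$. Any solution of $\langle h\rangle=6\tau$ therefore satisfies

$$6\tau\le\sqrt2+\tau\exp(\sqrt2/\tau).$$

For $\tau\ge1$ the right side is less than $5.6\,\tau$, so $\tau<1$. On $\Sigma_3$ we have $h\ge\gamma$. On the fraction $1/\gamma$ of the sphere where $|n_3|\le1/\gamma$, we have $h<3$. The predicted probability is thus at most $\gamma\exp[-(\gamma-3)/\tau]\le\gamma\exp(3-\gamma)$ for $\gamma\ge3$.

### S4. Derivation of Eqs. (8) and (9)

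Here $I_1=I_2=(1+\delta^2)/3$ and $I_3=2\delta^2/3$. Introduce the scaled variables

$$x=(n_1,n_2)/\delta,\qquad y=(\Omega_1,\Omega_2)/\delta,\qquad s=\Omega_3,$$

and put $\xi=(x,y,s)$ and $\nu=1+|x|+|y|+|s|$. In flight $s$ is constant and, with $\kappa=1-I_3/I_1$,

$$\dot x_1=sx_2-n_3y_2,\quad \dot x_2=n_3y_1-sx_1,\quad \dot y_1=\kappa sy_2,\quad \dot y_2=-\kappa sy_1 .\tag{S3}$$

If the corner strikes the floor at speed $u$, the impulse is $Q=(1+e)u/|a|^2$. With $\sigma_j=\operatorname{sgn}n_j$, it leaves $x$ unchanged and gives

$$\Delta y=\frac{Q}{I_1}\big(\sigma_3x_2-\sigma_2n_3,\ \sigma_1n_3-\sigma_3x_1\big),\qquad \Delta s=\tfrac32Q\,(\sigma_2x_1-\sigma_1x_2).\tag{S4}$$

In either direction of time, an impact therefore multiplies $\nu$ by at most $1+Cu$. A flight of duration $t$ multiplies it by at most $1+t$. The energy is bounded, so one flight and one impact together cost at most a constant factor $M_1$.

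*Step 1: the impact speeds are summable.* Consider consecutive impacts $j=k,\dots,l$ during which $\nu\le M$, near the end $n_3\approx1$. Let $u_j$ be the impact speeds and $t_j$ the flight times that follow them. Take $\delta$ small, depending on $M$.

The gap $G=z-n_3-\delta^2(|x_1|+|x_2|)$ satisfies

$$-G''=1+O(\delta^2)+m .$$

Here $m$ is a positive measure with an atom of mass $2\delta^2|\dot x_i|$ at each zero of $x_i$. Let $m_j$ be its mass during flight $j$. Since $G$ vanishes at both ends of the flight,

$$eu_j=\int_0^{t_j}\Big(1-\frac{t}{t_j}\Big)(-G'')\,dt,\qquad u_{j+1}=\int_0^{t_j}\frac{t}{t_j}\,(-G'')\,dt .$$

Hence $t_j\le3u_j$ and $u_{j+1}\le\lambda u_j+m_j$, where $\lambda=(1+e)/2<1$.

Between successive zeros of $x_i$, the derivative $\dot x_i$ vanishes or changes sign. The sum of $|\dot x_i|$ over the zeros is therefore at most the supremum of $|\dot x_i|$ plus the total variation of $\dot x_i$. With $U=\sum_{j=k}^lu_j$, Eqs. (S3) and (S4) then give $\sum m_j\le C_M\delta^2(1+U)$. Thus $U\le u_k+\lambda U+C_M\delta^2(1+U)$, and for small $\delta$

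$$U\le\frac{2}{1-\lambda}\,\big(u_k+C_M\delta^2\big).\tag{S5}$$

*Step 2: bounded $\xi$ stays bounded.* For small $\delta$, the right side of (S5) is bounded independently of $M$. Over such a stretch of impacts, $\nu$ therefore changes by at most a factor $M_0$ that does not depend on $M$.

Suppose $\nu\le\nu_0$ at some time, and set $M=M_0M_1^2\nu_0$. One factor $M_1$ covers the way to the nearest impact, and the other allows any stretch to be extended by one step. By induction, $\nu\le M$ along the entire sequence of impacts, both earlier and later, and back to the release.

A trapped state has $\nu$ bounded by an absolute constant. So only initial values of $\xi$ in a fixed bounded set contribute to $p_{\rm end}$.

*Step 3: the limiting map preserves volume.* Fix the initial $z$, $\dot z$ and $\xi$, and let $\delta\to0$. The floor is met at height $1+O(\delta^2)$, and $|a|\to1$. With $u_*=[\dot z^2+2(z-1)]^{1/2}$, for each $j\ge0$ we obtain

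$$u_j\to e^ju_*,\qquad t_j\to2e^{j+1}u_* .$$

The value of $\xi$ after $k$ impacts converges to $\Psi_k(\xi)$. This map is composed of the flows (S3) and the kicks (S4), taken with $n_3=\kappa=1$, $I_1=1/3$ and the limiting speeds and times. Convergence holds unless some $x_i$ vanishes at a limiting impact, which excludes only a null set.

The flows are divergence-free, and the kicks are shears. Each $\Psi_k$ therefore preserves volume. Because $\sum e^j<\infty$, the maps $\Psi_k$ converge pointwise to a map $\Psi$, and they distort $\nu$ by a uniformly bounded factor. Dominated convergence, applied to continuous functions of compact support, shows that $\Psi$ also preserves volume.

By (S5), the true value of $\xi$ at all impacts after the $k$th lies within $Ce^k+o(1)$ of $\Psi(\xi)$. Also by (S5), $u_j\to0$ as $j\to\infty$ for each fixed small $\delta$.

*Step 4: the trapped set.* Put $\hat w=w/\delta$, which tends to the linear function $(y/\sqrt3,\,s\sqrt{2/3})$ of $\xi$. Just before an impact, $\dot z=-u_j+O(\delta^2)$ and

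$$H-E_{13}=\tfrac12\dot z^2+\tfrac12\delta^2\Big[|\hat w|^2+1-(1-|x_1|)^2-(1-|x_2|)^2\Big]+O(\delta^4).$$

Define

$$\mathcal A=\big\{|x_1|,|x_2|<1,\ \ |\hat w|^2<(1-|x_1|)^2+(1-|x_2|)^2-1\big\}.$$

If $\Psi(\xi)\in\mathcal A$, then for small $\delta$ the rod is trapped after finitely many impacts, since $u_j\to0$. If $\Psi(\xi)$ is outside the closure of $\mathcal A$, it is not. Indeed, for fixed large $k$ the first $k$ impacts have too much vertical energy, and at the later ones $\xi$ stays away from $\mathcal A$. The boundary of $\mathcal A$ has a preimage of measure zero.

Near the upright position, $dn\,d^3w=\delta^5(1+o(1))\,d^2x\,d^3\hat w$, and the density of the throw tends to its value at $w=0$. There are two ends, and the orientation has density $1/4\pi$. Steps 2 and 3 and dominated convergence now give

$$\delta^{-5}p_{\rm end}\to\frac{2f_0}{4\pi}\operatorname{vol}\mathcal A .$$

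In the variables $(x,\hat w)$, using $q_i=1-|x_i|$ and then polar coordinates,

$$\operatorname{vol}\mathcal A=\frac{16\pi}{3}\int_{[0,1]^2}(q_1^2+q_2^2-1)_+^{3/2}\,d^2q=\frac{32\pi}{15}\int_0^{\pi/4}\tan^5\phi\,d\phi=\frac{8\pi}{15}(2\ln2-1).$$

This proves Eq. (8).

For the planar coin, set $x_2=y_1=s=0$ and let the moment of inertia tend to any positive constant. Steps 1–3 are unchanged. The trapped set becomes $|\hat w|<1-|x_1|$, which has area 2. There are two upright positions, and the angle has density $1/2\pi$. Hence $\delta^{-2}p_{\rm edge}\to2f_0/\pi$, which is Eq. (9). ∎
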